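\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks, linkcolor=blue]{hyperref}

\newcommand\CA{{\mathscr A}}
\newcommand\CD{{\mathscr D}}
\newcommand\CH{{\mathcal H}}
\newcommand\CI{{\mathcal I}}
\newcommand\CL{{\mathcal L}}
\newcommand\CM{{\mathcal M}}
\newcommand\CP{{\mathcal P}}
\newcommand\CQ{{\mathcal Q}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBD{{\mathbb D}}
\newcommand\BBH{{\mathbb H}}
\newcommand\BBR{{\mathbb R}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\ab{\operatorname{ab}}
\newcommand\Fup{\textup{(F$^+$)}}
\newcommand\Fdown{\textup{(F$^-$)}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{condition}[equation]{Condition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
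\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Aspherical arrangements of ideal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Deligne from 1972, Weyl arrangements are
$K(\pi,1)$. Amend and R\"ohrle conjectured the same for the
subarrangements $\CA_\CI$ attached to ideals $\CI$ of positive roots.
M\"ucksch recently found counterexamples, the smallest of them in
type $D_4$.

In this paper we determine the aspherical $\CA_\CI$ for all classical
root systems. In type $D_n$, the arrangement $\CA_\CI$ is $K(\pi,1)$
if and only if $\CI$ is generated by highest roots of standard
parabolic subsystems. The main step is the asphericity of a
two-parameter family of arrangements which in general are neither
simplicial nor fiber-type. In types $E_6$, $E_7$ and $E_8$ we find a
second obstruction and reduce the classification to $17$ explicit ideals.
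\end{abstract}

\maketitle

\section{Introduction and Results}

An arrangement is called $K(\pi,1)$ if its complex complement is
aspherical. Weyl arrangements have this property, by work of
Fadell--Neuwirth \cite{FN}, Brieskorn \cite{Br} and Deligne \cite{Del}.
We are concerned with the question which of their subarrangements of
ideal type inherit it.

Let $\Phi$ be an irreducible reduced root system with positive roots
$\Phi^+$ and simple roots $\Pi=\{\alpha_1,\ldots,\alpha_n\}$, numbered
as in \cite{Bou}. Write $\alpha\preceq\beta$ if $\beta-\alpha$ is a
non-negative combination of simple roots. An \emph{ideal} is an upward
closed subset $\CI$ of $(\Phi^+,\preceq)$. Its minimal elements are its
\emph{generators}, and we put $\CI^c:=\Phi^+\setminus\CI$. We regard
roots as linear forms on $\BBC^n$.

\begin{defn}[{\cite[\S 11]{ST}}]
The \emph{arrangement of ideal type} given by $\CI$ is
$\CA_\CI:=\{\ker\alpha\mid\alpha\in\CI^c\}$.
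\end{defn}

All $\CA_\CI$ are free \cite{ABCHT}. In types $A_n$, $B_n$, $C_n$ and
$G_2$ they are supersolvable, hence $K(\pi,1)$; see \cite{Hul},
\cite{Ro} and \cite[Thm.~1.3(i)]{AR}. Amend and R\"ohrle stated that all
$\CA_\CI$ in type $D_n$ are $K(\pi,1)$ as well \cite[Thm.~1.4]{AR}, and
they conjectured this for every type \cite[Conj.~1.5]{AR}. M\"ucksch
\cite[Props.~5.5, 5.6]{Mu} has shown that both assertions fail. The
roots of height at most $3$ in $D_4$, and those of height at most $4$
in $F_4$, define arrangements that are not $K(\pi,1)$. Localization
then gives examples in all types $D_n$ and $E_n$.

This leaves the problem of deciding which $\CA_\CI$ are $K(\pi,1)$.
For a connected subset $J$ of the Dynkin diagram, let $\theta_J$ be the
highest root of the standard parabolic subsystem $\Phi_J$.

\begin{condition}
\label{cond}
Every generator of $\CI$ is of the form $\theta_J$.
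\end{condition}

Our main result completes the classification for the classical types.

\begin{theorem}
\label{thm:main}
Let $\CI$ be an ideal in $\Phi^+$.
\begin{itemize}
\item[(i)] If $\Phi$ is simply laced and $\CA_\CI$ is $K(\pi,1)$, then
$\CI$ satisfies Condition \ref{cond}.
\item[(ii)] If $\Phi$ is of type $D_n$, $n\ge4$, then $\CA_\CI$ is
$K(\pi,1)$ if and only if $\CI$ satisfies Condition \ref{cond}.
\end{itemize}
\end{theorem}

For (i) we show that any other generator produces M\"ucksch's example
as a localization. The substance of the theorem is the converse in
(ii), which rests on the following family.

\begin{theorem}
\label{thm:family}
For all $1\le m<n$, the arrangement
\[
\CD_{n,m}:=\{\ker(x_i-x_j)\mid 1\le i<j\le n\}\cup
\{\ker(x_i+x_j)\mid 1\le i<j\le n,\ j>m\}
\]
is $K(\pi,1)$.
\end{theorem}

We fiber the complement by a variant of Brieskorn's map \cite{Br},
applied to the last $n-m$ coordinates only. The fiber is a space of
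configurations on a double cover of the plane with a moving branch
point. We cover it by aspherical open sets and show that the nerve of
the lifted cover is contractible, using a criterion of Haettel
\cite{Hae}. Goldman and Huang \cite{GH} have used Haettel's work in a
similar way for a different class of arrangements, whose local
arrangements are products of Coxeter arrangements of types $A$, $B$
and $D$.

Theorem \ref{thm:main} shows that asphericity is the exception in large
rank. Let $c_k=\frac1{k+1}\binom{2k}{k}$. It is well known that there
are $(3n-2)c_{n-1}$ ideals in type $D_n$.

\begin{corollary}
\label{cor:count}
In type $D_n$ there are exactly $2c_{n+2}-7c_{n+1}+6c_n-c_{n-1}$ ideals
$\CI$ for which $\CA_\CI$ is $K(\pi,1)$. Their proportion among all
ideals is asymptotic to $13/n$.
\end{corollary}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{r|ccccc}
\hline
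$\Phi$ & $D_4$ & $D_5$ & $D_6$ & $D_7$ & $D_8$\\
\hline\hline
all $\CA_\CI$ & 50 & 182 & 672 & 2508 & 9438\\
aspherical $\CA_\CI$ & 49 & 172 & 607 & 2156 & 7709\\
\hline
\end{tabular}
\smallskip
\caption{The numbers from Corollary \ref{cor:count}.}
\end{table}

In type $E_n$, Condition \ref{cond} is not sufficient. We identify
nodes with their numbers and write $[i,j]=\{i,\ldots,j\}$. Call
$k\in[6,n]$ \emph{critical} for $\CI$ if $\CI^c$ contains the four roots
\begin{equation}
\label{eq:four}
\begin{array}{ll}
\alpha_1+\alpha_3+\alpha_4+\alpha_2,\qquad &
\alpha_1+\alpha_3+\alpha_4+\alpha_5,\\
\alpha_2+\alpha_4+\alpha_5+\cdots+\alpha_k,\qquad &
\alpha_3+\alpha_4+\alpha_5+\cdots+\alpha_k.
\end{array}
\end{equation}

\begin{theorem}
\label{thm:E}
Let $\Phi$ be of type $E_n$ and let $\CI$ satisfy Condition \ref{cond}.
If no $k$ is critical, then $\CA_\CI$ is $K(\pi,1)$. Otherwise let $k$
be the largest critical number and $\CI_0:=\CI\cap\Phi_{[1,k]}$. Then
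$\CA_\CI$ is $K(\pi,1)$ if and only if the arrangement $\CA_{\CI_0}$ in
type $E_k$ is. This holds if $\CI_0=\varnothing$. It fails if
$\CI_0\ne\varnothing$ and the set of generators of $\CI_0$ is none of
\[
\{\theta_{[2,5]}\},\quad\{\theta_{[1,5]}\},\quad\{\theta_{[2,6]}\},\quad
\{\theta_{[1,5]},\theta_{[2,6]}\},\quad\{\theta_{[1,6]}\},\quad
\{\theta_{[1,k]}\}.
\]
\end{theorem}

The list consists of $5$, $6$ and $6$ ideals for $k=6$, $7$ and $8$. We
do not decide these $17$ cases, and we do not treat type $F_4$.

\begin{remark}
(i). For $2\le m\le n-2$, the arrangement $\CD_{n,m}$ is neither
fiber-type nor simplicial. Both properties pass to the localization
$\CD_{4,2}$, which is not supersolvable \cite{Hul} and has the chamber
$\{x_3>x_1>|x_4|,\ x_3>-x_2>|x_4|\}$ with six walls.

(ii). These arrangements are among those listed in \cite[\S 4]{AR}, but
the argument given there does not apply to them. Already for
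$\CD_{4,2}$, the map $x\mapsto(x_4^2-x_i^2)_{i\le3}$ used there is not
locally trivial. Its general fiber has Euler characteristic $-16$,
whereas a fiber over a point whose first two coordinates agree has
Euler characteristic $-8$. We use no result of \cite{AR} in types $D$
and $E$. A note on the errors in \cite{AR} is announced in \cite{Mu};
we have not seen it.
\end{remark}

Our general references are \cite{Bou} for root systems, \cite{OT} for
arrangements, and \cite{FM} for arcs on surfaces.

\section{Preliminaries}

\subsection{$K(\pi,1)$-arrangements}
Let $\CA$ be a central arrangement in $\BBC^\ell$, with complement
$\CM(\CA)$, and let $\CA^H$ be its restriction to $H\in\CA$. If $\CA$
is $K(\pi,1)$, then so are all its localizations. This is due to Oka,
see \cite[Lem.~1.1]{Pa}.

Let $\ab(\CA)$ be the largest rank of the image in $H_1(\CM(\CA),\BBZ)$
of an abelian subgroup of $\pi_1(\CM(\CA))$. The next lemma is
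M\"ucksch's test \cite[Cor.~3.3, Thm.~4.1]{Mu}, in a form that can be
iterated.

\begin{lemma}
\label{lem:ab}
We have $\ab(\CA)\ge\ab(\CA^H)+1$ for $H\in\CA$. If $\CA$ is
$K(\pi,1)$, then $\ab(\CA)\le\ell$.
\end{lemma}

\begin{proof}
Let $v\notin H$. For a sufficiently small continuous function
$\varepsilon>0$, the formula $(x,\zeta)\mapsto x+\varepsilon(x)\zeta v$
defines a map $\CM(\CA^H)\times S^1\to\CM(\CA)$. It pulls back the class
in $H^1$ given by a hyperplane $K\ne H$ to that of $K\cap H$, and the
class of $H$ to a generator of $H^1(S^1)$. So it is surjective on $H^1$
and injective on $H_1$, which gives the first claim. The second holds
because $\CM(\CA)$ has the homotopy type of a complex of dimension at
most $\ell$.
\end{proof}

\subsection{Subsystems}
\label{ss:sub}
From now on $\Phi$ is simply laced, with $(\alpha,\alpha)=2$ for all
roots. Suppose that some positive roots $\beta_i$ have the Cartan matrix
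of type $D_4$ or $E_6$. They form a base of a subsystem $\Psi$ of that
type. No simply laced root system of the same rank has more roots, so
$\Psi=\Phi\cap\BBR\Psi$. Hence the arrangement of the ideal
$\CI\cap\Psi$ of $\Psi^+$ is a localization of $\CA_\CI$, up to a
trivial factor. The same holds for standard parabolic subsystems.

The following is a special case of the inductive step of \cite{Ro} and
\cite[\S 3]{AR}.

\begin{lemma}
\label{lem:path}
Let $\alpha\in\Pi$, $\Phi_0=\Phi_{\Pi\setminus\{\alpha\}}$ and
$\CI_0=\CI\cap\Phi_0$. Suppose that there is a path in the Dynkin
diagram with end node $\alpha$ which supports all roots in
$\CI^c\setminus\Phi_0$. Then $\CA_\CI$ is $K(\pi,1)$ if and only if
$\CA_{\CI_0}$ is.
\end{lemma}

\begin{proof}
The roots in $\CI^c\setminus\Phi_0$ have coefficient $1$ at $\alpha$,
and any two of them differ by a root in $\CI^c\cap\Phi_0$. So
forgetting the coordinate $\alpha$ is a fiber bundle
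$\CM(\CA_\CI)\to\CM(\CA_{\CI_0})$ whose fiber is $\BBC$ minus a finite
set. This gives one implication, and localization gives the other.
\end{proof}

Every generator of $\CI_0$ is a generator of $\CI$, so $\CI_0$ inherits
Condition \ref{cond}.

\subsection{A contractibility criterion}
We say that a poset satisfies \Fup{} if any two elements with an upper
bound have a least upper bound, and any three elements which pairwise
have upper bounds have a common upper bound. The dual property is
\Fdown. Both pass to finite products. In the terminology of \cite{HP},
such posets are bowtie free and upward, respectively downward, flag.

\begin{theorem}[{Haettel \cite{Hae}, see \cite[Thm.~10.11]{HP}}]
\label{thm:haettel}
Let $K$ be a simply connected simplicial complex whose vertices have
ranks in $\{0,\ldots,d\}$, such that every maximal simplex has exactly
one vertex of each rank. Write $v<v'$ if $v$ and $v'$ are adjacent and
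$v$ has the smaller rank. Suppose that $<$ is transitive and that, for
every vertex $v$, the poset $\{v'\ge v\}$ satisfies \Fup{} and the poset
$\{v'\le v\}$ satisfies \Fdown. Then $K$ is contractible.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}

In this section we assume Theorem \ref{thm:family}, which is proved in
\S\ref{s:family}. We begin with M\"ucksch's example and include a short
proof.

\begin{lemma}[{\cite[Prop.~5.5]{Mu}}]
\label{lem:D4}
If $\Phi$ is of type $D_4$ and $\CI^c$ consists of the roots of height
at most $3$, then $\CA_\CI$ is not $K(\pi,1)$.
\end{lemma}

\begin{proof}
The restriction to $\ker\alpha_2$ is defined by $abc(a+b)(a+c)(b+c)$.
With $x=b/a$ and $y=-c/a$, its complement is the product of $\BBC^*$ and
\[
Y=\{(x,y)\mid x\ne0,-1,\ \ y\ne0,1,\ \ x\ne y\}.
\]
Let $O\subset\BBC^*$ be a simply connected domain containing $\pm1$. A
homeomorphism $O\cong\BBC$ identifies $Y\cap O^2$ with the complement of
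three lines in general position in $\BBC^2$, whose fundamental group is
abelian \cite{Hat}. So three lines of $Y$ have commuting meridians.
Hence $\ab(\CA_\CI)\ge5$, and Lemma \ref{lem:ab} applies.
\end{proof}

\begin{lemma}
\label{lem:root}
If $\gamma\in\Phi^+$ is not of the form $\theta_J$, then $\gamma$ is the
sum of four positive roots with Cartan matrix of type $D_4$.
\end{lemma}

\begin{proof}
Let $J$ be the support of $\gamma$. As $\theta_J$ is the only dominant
root of $\Phi_J$, there is $\alpha\in J$ with $(\gamma,\alpha)=-1$. Write
$\gamma-\alpha=\beta_1+\cdots+\beta_p$ with $\beta_i\in\Phi^+$ and $p$
minimal. Then $(\beta_i,\beta_j)\ge0$, since otherwise
$\beta_i+\beta_j$ is a root. As $\beta_i\ne\gamma,-\alpha$, we get
\[
2\le(\gamma-\alpha,\beta_i)=(\gamma,\beta_i)-(\alpha,\beta_i)\le1+1.
\]
So the $\beta_i$ are pairwise orthogonal and $(\alpha,\beta_i)=-1$.
Finally $2p=(\gamma-\alpha,\gamma-\alpha)=6$.
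\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i). Let $\gamma$ be a generator of $\CI$ which is not of the form
$\theta_J$. By Lemma \ref{lem:root}, it is the root of height $4$ in a
subsystem $\Psi$ of type $D_4$. The roots of smaller height in $\Psi^+$
lie below $\gamma$, so they are exactly the members of $\CI^c\cap\Psi$.
By \S\ref{ss:sub} and Lemma \ref{lem:D4}, $\CA_\CI$ is not $K(\pi,1)$.

(ii). Let $\CI$ satisfy Condition \ref{cond}. We use induction on $n$,
starting from $D_3=A_3$, where Lemma \ref{lem:path} applies repeatedly.
If $e_1-e_n$ or $e_1+e_n$ lies in $\CI$, then the roots in $\CI^c$ which
involve $\alpha_1$ all avoid $\alpha_{n-1}$ or all avoid $\alpha_n$. Then
Lemma \ref{lem:path} reduces the claim to type $D_{n-1}$. Otherwise every
generator involves both $\alpha_{n-1}$ and $\alpha_n$, so it is one of
the roots $\theta_{[m-1,n]}=e_{m-1}+e_m$ with $2\le m<n$. These form a
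chain. Hence $\CI=\{e_i+e_j\mid i<j\le m\}$ for some $1\le m<n$, and
$\CA_\CI=\CD_{n,m}$ is $K(\pi,1)$ by Theorem \ref{thm:family}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
We have $\theta_J\preceq\theta_{J'}$ exactly when $J\subseteq J'$. So we
must count the families of non-empty connected subdiagrams which are
closed under passing to smaller ones. Let $C=\sum c_jx^j$. The number of
such families in $[1,n-2]$ with exactly $k$ members containing $n-2$ is
the ballot number $[x^{n-2-k}]\,C^{k+1}$. To extend one of them, we
choose the numbers $p,q\in[0,k+1]$ of members containing only $n-1$,
respectively only $n$, of the last two nodes. Then there are
$\max(1,\min(p,q))$ choices for the members containing both. In total
there are
\[
2k+3+\sum_{j=1}^{k+1}j^2=2\binom{k+3}{3}-\binom{k+2}{2}+2(k+1)+1
\]
extensions. Since $1/(1-xC)=C$, summing over $k$ gives
$[x^{n-2}](2C^5-C^4+2C^3+C^2)$. The relation $xC^2=C-1$ turns this into
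the stated number, which is asymptotic to $39c_{n-1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:family}}
\label{s:family}

We first study the posets that will occur as links.

\subsection{Cut systems}
Let $\BBD$ be the closed unit disc and $P$ a finite subset of its
interior $\BBD^\circ$. Choose $2p$ points on $\partial\BBD$, the
\emph{corners}. Color the open arcs between them, the \emph{sides},
alternately black and white. A \emph{cut system} consists of $p$ disjoint
arcs in $\BBD\setminus P$ which join the corners in pairs and otherwise
run in $\BBD^\circ$. The pairing is its \emph{pattern}. The arcs divide
$\BBD$ into discs, the \emph{regions}. Each region contains at least one
side, and all its sides have the same color, which we give to the region.
We name regions by their sides, and we identify a cut system with the
closure $X$ of the union of its black regions.

Let $\varpi\colon\BBH\to\BBD^\circ\setminus P$ be the holomorphic
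universal covering by the hyperbolic plane. The sides lift to intervals
whose union is dense in the circle at infinity. A \emph{sheet} of $X$ is
a component of the preimage of a white region. It abuts a non-empty set of
lifted white sides, and this set does not change under isotopies relative
to $P\cup\partial\BBD$. Replacing each arc by the geodesic in its class
gives an isotopic cut system, the \emph{straightening} of $X$. A sheet of
a geodesic cut system is an intersection of open half-planes bounded by
lifts of the arcs, and it is the interior of the convex hull of the lifted
sides which it abuts. Hence straightening preserves inclusions between
sheets, and so it preserves inclusions between cut systems.

Let $\CL$ be the set of geodesic cut systems, ordered by inclusion. Let
$X_1,\ldots,X_q\in\CL$. The complement of $\bigcup X_i$ is locally convex,
so its frontier consists of $p$ disjoint arcs joining the corners and
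finitely many circles. As every component of $\bigcup X_i$ meets
$\partial\BBD$, each circle bounds a disc in the complement. Adding these
discs to $\bigcup X_i$ gives a cut system $\langle X_1,\ldots,X_q\rangle$.
Its white regions are those components of $\BBD\setminus\bigcup X_i$ which
contain a side. Therefore its straightening is the least upper bound of
the $X_i$. Since intersections of convex sets are connected, each sheet
of $\langle X_1,\ldots,X_q\rangle$ is an intersection of sheets of the
$X_i$. Exchanging the colors gives greatest lower bounds. For $p=1$, this
is the lattice of cut curves of Crisp and McCammond, see \cite[\S 5]{Hae}.

Given an equivalence relation $\sim$ on the white sides, let
$\CL_\sim\subseteq\CL$ consist of the cut systems in which the sides of
each white region are equivalent to one another.

\begin{lemma}
\label{lem:down}
The poset $\CL_\sim$ satisfies \Fdown.
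\end{lemma}

\begin{proof}
The set $\CL_\sim$ is upward closed in $\CL$. So a finite subset has a
lower bound in $\CL_\sim$ if and only if its greatest lower bound in $\CL$
lies in $\CL_\sim$. Suppose that this holds for each pair among
$X_1,X_2,X_3$. Two white sides in one region of the greatest lower bound
of all three are linked by a sequence of closed white regions of the
$X_i$ in which consecutive terms meet. Two consecutive terms lie in one
closed white region of the lower bound constructed from a pair, so their
sides are equivalent.
\end{proof}

Now let $p\in\{1,2\}$. An \emph{anchored cut system} is a tuple
$x=(X,\Omega^1,\ldots,\Omega^p)$, where the $\Omega^k$ are sheets of $X$,
subject to one rule: if $X$ has two white regions, then $\Omega^1$ and
$\Omega^2$ lie over different ones. Let $\CQ$ be the set of anchored cut
systems with $X\in\CL$. We order it by inclusion of the sets $X$ and
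reverse inclusion of the sheets.

The next lemma is the key step. The case $p=1$ corresponds to Haettel's
flag property in type $B_n$ \cite[Prop.~6.6]{Hae}.

\begin{lemma}
\label{lem:up}
The poset $\CQ$ satisfies \Fup.
\end{lemma}

\begin{proof}
Write $x_i=(X_i,(\Omega_i^k)_k)$ and
$\Omega_i=\prod_k\Omega_i^k\subseteq\BBH^p$. If $x_1,x_2\le y$, then
$\Omega_1^k\cap\Omega_2^k$ contains the $k$th sheet of $y$, so it is a
sheet of $\langle X_1,X_2\rangle$. The rule for $y$ implies the rule for
\begin{equation}
\label{eq:join}
\bigl(\langle X_1,X_2\rangle,\ (\Omega_1^k\cap\Omega_2^k)_k\bigr).
\end{equation}
The straightening of \eqref{eq:join} is the least upper bound of $x_1$
and $x_2$.

\smallskip
\emph{Step 1: logarithms.} For $w\in\BBD$ and $\xi\in\BBH^p$ put
$b^k=\varpi(\xi^k)$ and
\[
F(w,\xi)=\prod_{k=1}^p(w-b^k).
\]
We fix a continuous logarithm $f_0$ of $F$ for $w$ in the closed black
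sides. For $p=1$ any choice will do. For $p=2$ let $s_1,s_2$ be the white
sides, and let $\ell_k$ be a logarithm of $w-b$ on
$(\partial\BBD\setminus s_k)\times\BBD^\circ$. We choose $\ell_1$ and
$\ell_2$ to agree on one black side; on the other they differ by a
constant $\pm2\pi i$. Set $f_0=\ell_1(w,b^1)+\ell_2(w,b^2)$. This is
symmetric in $b^1$ and $b^2$.

Suppose that $X$ has two white regions. If $b$ lies in the one containing
$s_k$, then $\ell_k(\cdot,b)$ extends over $X$. So, for white points
$b^1$ and $b^2$:
\begin{itemize}
\item[$(*)$] $f_0(\cdot,\xi)$ extends over $X$ if $b^1$ and $b^2$ lie in
different regions; otherwise it does not extend along any path in $X$
between the two closed black sides.
\end{itemize}
If $X$ has one white region, then each component of $X$ is a disc with a
single black side. It follows that for every anchored cut system, $f_0$
extends uniquely to a continuous logarithm of $F$ on
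$X\times\prod_k\Omega^k$.

Now let $x_1,x_2,x_3\in\CQ$ pairwise have upper bounds, and let $f_i$ be
the logarithm on $X_i\times\Omega_i$. Comparison with the logarithm for
\eqref{eq:join} shows that
\begin{equation}
\label{eq:agree}
f_i=f_j\quad\text{on}\quad(X_i\cap X_j)\times(\Omega_i\cap\Omega_j).
\end{equation}

\smallskip
\emph{Step 2: $\Omega_1\cap\Omega_2\cap\Omega_3\ne\varnothing$.}
Suppose that, say, $\Omega_1^1\cap\Omega_2^1\cap\Omega_3^1=\varnothing$.
We work in the Klein model $\BBH\subset\BBR^2$. Divide $S^1$ into three
closed arcs $I_1,I_2,I_3$. Joining points of the three sets
$\Omega_i\cap\Omega_j$ by segments gives a loop $\xi\colon S^1\to\BBH^p$
with $\xi(I_i)\subset\Omega_i$. Let $T$ be the solid triangle spanned by
$\xi^1$. If the convex sets $\Omega_i^1$ covered $T$, then $T$ would be
homotopy equivalent to their nerve, a circle. So some $\eta\in T$ lies in
none of them.

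Choose affine functions $h_i$ such that $h_i$ vanishes on a boundary
geodesic of $\Omega_i^1$, is negative on $\Omega_i^1$, and satisfies
$h_i(\eta)\ge0$. The convex set $\Delta=\{h_1,h_2,h_3\ge0\}$ contains
$\eta$ and misses $\partial T$. So it is a triangle or a point inside $T$.
As $\Delta$ is bounded, the linear parts $dh_i$ are pairwise independent,
and after positive scaling their sum is zero. Let
$\lambda\colon S^1\to\Delta$ be a loop with $h_i\circ\lambda=0$ on $I_i$.
Then $\varpi\lambda(I_i)\subset X_i$. By \eqref{eq:agree}, the loop
$s\mapsto F(\varpi\lambda(s),\xi(s))$ has a continuous logarithm, so its
winding number about $0$ vanishes. The holomorphic function
$\varpi(z)-\varpi(z')$ on $\BBH^2$ has simple zeros exactly along the
graphs of the deck transformations $g$. Therefore
\begin{equation}
\label{eq:wind}
\sum_{k=1}^p\sum_g\operatorname{wind}(\lambda-g\xi^k)=0,
\end{equation}
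where almost all terms vanish. These winding numbers are the same in the
Poincar\'e and the Klein model.

The set $g\Omega_i^k$ is a sheet of $X_i$, so it misses the line $h_i=0$.
Hence $dh_i(\lambda-g\xi^k)=-h_i(g\xi^k)$ has a constant sign
$\epsilon_i$ on $I_i$. If the three signs are not all equal, then the
half-planes $\{\epsilon_i\,dh_i>0\}$ have a common vector, and the winding
number is $0$. If they are equal, then one of $\pm(\lambda-g\xi^k)$ is
linearly homotopic to $\lambda-\xi^1$ in $\BBR^2\setminus\{0\}$. So every
term of \eqref{eq:wind} is either $0$ or equal to the term
$\operatorname{wind}(\lambda-\xi^1)$. Contracting $\lambda$ to $\eta$ in
$\Delta$ shows that this term is $\pm1$, a contradiction.

\smallskip
\emph{Step 3.} Choose $\xi\in\Omega_1\cap\Omega_2\cap\Omega_3$. By
\eqref{eq:agree}, $f_0(\cdot,\xi)$ extends to a logarithm of the
polynomial $\prod_k(w-b^k)$ on $X_1\cup X_2\cup X_3$. By the argument
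principle, no $b^k$ lies in one of the discs added in forming
$X=\langle X_1,X_2,X_3\rangle$. So the sets $\bigcap_i\Omega_i^k$ are
sheets of $X$. If $X$ has two white regions, then each of its arcs joins
the closed black sides inside $X_1\cup X_2\cup X_3$, and $(*)$ shows that
$b^1$ and $b^2$ lie in different regions. Thus we have an anchored cut
system, and its straightening is an upper bound of $x_1,x_2,x_3$.
\end{proof}

\subsection{Moving the marked points}
Let either $d=0$ and $\CP=\CL_\sim$, or $d=p\le2$ and $\CP=\CQ$. Put
\begin{equation}
\label{eq:N}
N=\{((u_j)_{j\in P},b^1,\ldots,b^d)\mid
u_j,b^k\in\BBD^\circ,\ u_i\ne u_j\text{ for }i\ne j,\ b^k\ne u_j\}.
\end{equation}
The \emph{anchors} $b^k$ are allowed to coincide. The space $N$ is an
iterated bundle of punctured discs \cite{FN}, so it is aspherical.

Let $\CH$ be the group of homeomorphisms of $\BBD$ which fix
$\partial\BBD$ pointwise. It is contractible by the Alexander trick. The map
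\[
\CH\times\BBH^d\to N,\qquad
(h,\xi)\mapsto(h|_P,\,h\varpi\xi^1,\ldots,h\varpi\xi^d)
\]
is a principal bundle. Its group consists of the tuples
$(g,g^1,\ldots,g^d)$, where $g\in\CH$ fixes $P$ pointwise and the $g^k$
are lifts of $g$ to $\BBH$. So $\pi_1(N)$ is the group of isotopy classes
of such tuples, and it acts on $\CP$. The universal cover $\widetilde N$
is the quotient of $\CH\times\BBH^d$ by the identity component.

Let $\tilde\nu=[h,\xi]\in\widetilde N$ lie over $\nu\in N$. Let $X$ be a
cut system whose arcs avoid the points of $\nu$, for which the anchors are
white, and which obeys the rule defining $\CP$. Straightening $h^{-1}X$,
together with the sheets containing the $\xi^k$, gives an element
\[
\kappa(\tilde\nu,X)\in\CP.
\]
It is constant in continuous families, monotone in $X$, and equivariant in
$\tilde\nu$. The \emph{type} of an element of $\CP$ records its pattern,
the region containing each point of $P$, and the region below each chosen
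sheet.

\begin{lemma}
\label{lem:orbit}
Let $X_1\subset\cdots\subset X_q$ be cut systems as above whose arcs have
disjoint interiors, and let $x_i=\kappa(\tilde\nu,X_i)$.
\begin{itemize}
\item[(i)] If $y_1\le\cdots\le y_q$ in $\CP$ and $y_i$ has the type of
$x_i$ for all $i$, then $(y_i)$ lies in the $\pi_1(N)$-orbit of $(x_i)$.
\item[(ii)] The stabilizer of $(x_i)$ consists of the classes of the loops
at $\nu$ along which no point meets an arc of any $X_i$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $h=1$. The arcs of all the $X_i$ divide $\BBD$ into discs, each
of which is determined by the regions containing it. Up to $\CH$, this
subdivision depends only on the sequence of patterns.

(i). Represent the $y_i$ by nested cut systems $Y_i$, pushing coinciding
geodesics apart. Some $g\in\CH$ carries each $X_i$ to $Y_i$. As the types
agree, we can adjust $g$ inside the discs so that it fixes $P$. Choose
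$g^k$ to carry the $k$th sheet of $x_q$ to that of $y_q$. It then does the
same for all $i$, since the sheets are nested.

(ii). Such loops clearly fix the $x_i$. Conversely, if $(g,(g^k))$ fixes
them, then $g$ preserves the isotopy class of every arc. After an isotopy,
it fixes all the arcs pointwise, see \cite[\S 2.3]{FM}. The Alexander trick
in each disc realizes $g$ by a loop of the stated kind. So we may assume
that $g=1$. Then $g^k$ is a deck transformation preserving the $k$th sheet
of $x_q$, so it is given by a loop of $b^k$ in its white region of $X_q$.
\end{proof}

\subsection{A fibration and an open cover}
Put $r=n-m$, $u_j=x_j$ for $j\le m$, and $a_k=x_{m+k}$ for $k\le r$. Then
\[
M:=\CM(\CD_{n,m})=\{(u,a)\mid u_i\ne u_j,\ \ u_j\ne\pm a_k,\ \
a_k\ne\pm a_l\quad(i\ne j,\ k\ne l)\}.
\]
If $r=1$, then $M\times\BBC$ is homeomorphic to a space \eqref{eq:N} with
$d=2$. So let $r\ge2$.

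We repeatedly \emph{lift isotopies}, as follows. Let $Z\subseteq\BBC$ be
open, and let $h_s\colon Z\to\BBC$ be a continuous family of embeddings,
parametrized by an interval or a ball, with $h_0$ the inclusion. For
$c,w^2+c\in Z$, let $H_s(c,w)$ be the square root of $h_s(w^2+c)-h_s(c)$
which is continuous in $s$ and equals $w$ for $s=0$. Then $H$ is
continuous, and $H_s(c,\cdot)$ is odd and injective. So replacing $c$ by
$h_s(c)$, and each coordinate $w$ of $(u,a)$ by $H_s(c,w)$, preserves the
inequalities defining $M$.

Lifting isotopies of $\BBC$ shows that $(u,a,c)\mapsto(a_k^2+c)_k$ is a
fiber bundle from $M\times\BBC$ to the configuration space of $r$ points in
$\BBC$. The base is aspherical. So it suffices to prove that the fiber
\[
E=\{(u,a,c)\in M\times\BBC\mid a_k^2+c=z_k\text{ for all }k\},
\qquad z_k=2\exp(2\pi ik/r),
\]
is aspherical. It is connected, because a loop of $c$ around $z_k$ changes
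the sign of $a_k$ alone.

Let $\rho(z)=\operatorname{Re}(z^r)$. For $0<t<1$, the level set
$\rho^{-1}(t)$ consists of $r$ disjoint properly embedded lines. The $k$th
of them separates an open half-plane $Z_k(t)\ni z_k$ from the central
domain $Z_0(t)=\{\rho<t\}$.

Compactify the $w$-plane by a circle at infinity and identify the result
radially with $\BBD$. As corners we take the $4r$ directions with
$\operatorname{Re}(w^{2r})=0$. For $e=(u,a,c)\in E$, put
$\rho_e(w)=\rho(w^2+c)$. Call $t\in(0,1)$ \emph{regular} for $e$ if it
differs from the $m+1$ numbers
\begin{equation}
\label{eq:values}
\rho_e(0),\ \rho_e(u_1),\ \ldots,\ \rho_e(u_m).
\end{equation}
In that case the closure $X(e,t)$ of $\{\rho_e\le t\}$ is a cut system
whose arcs avoid the \emph{marked points} $u_j$ and $\pm a_k$. There are
$r+1$ possible patterns.
\begin{itemize}
\item \emph{Pattern $0$}: $c\in Z_0(t)$. There is one black region. There
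are $2r$ white regions, each with one side and one of the points $\pm a_l$.
\item \emph{Pattern $k\ge1$}: $c\in Z_k(t)$. The preimage of $Z_k(t)$ is a
single white region. It has two opposite sides and contains both of
$\pm a_k$. The other white regions are as before, and there are two black
regions.
\end{itemize}
These are exactly the patterns in which any two sides of a white region
are equal or opposite.

The \emph{type} of $(e,t)$ records the pattern and the region of each
marked point. It determines how many of the numbers \eqref{eq:values} are
smaller than $t$; we call this the \emph{rank}. For fixed $e$, the type is
constant between non-regular values of $t$, and the rank increases across
each of them.

Let $U_\tau$ be the open set of all $e\in E$ such that $(e,t)$ has type
$\tau$ for some regular $t$. These sets cover $E$. Let $\sigma$ be a
non-empty set of types with $U_\sigma:=\bigcap_{\tau\in\sigma}U_\tau$
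non-empty. Divide the marked points into \emph{blocks}, two points being
in the same block if they share a region for every $\tau\in\sigma$. For a
block $B$, let $N_B$ be the space \eqref{eq:N} of positions of its points,
where those of the form $\pm a_k$ are the anchors. Recording positions
gives a map $\psi_\sigma\colon E\to\prod_BN_B$.

\begin{lemma}
\label{lem:pieces}
The restriction of $\psi_\sigma$ to $U_\sigma$ is a homotopy equivalence.
Consequently, $U_\sigma$ is connected and aspherical, and
$\pi_1(U_\sigma)\to\pi_1(E)$ is injective.
\end{lemma}

\begin{proof}
Let $\sigma=\{\tau_0,\ldots,\tau_q\}$, in order of increasing rank. Consider
the space of all $(e,t_0,\ldots,t_q)$ such that $(e,t_i)$ has type $\tau_i$.
It is open in $U_\sigma\times\BBR^{q+1}$ with non-empty convex fibers, so it
projects to $U_\sigma$ by a homotopy equivalence. It is also a fiber bundle
over $\{0<t_0<\cdots<t_q<1\}$, by lifting isotopies supported in the $r$
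strips which form $\{0<\rho<1\}$. So we may fix the $t_i$ and replace
$U_\sigma$ by the fiber $U$.

The lines $\rho=t_i$ divide $\BBC$ into open discs, which we call
\emph{cells}. The patterns determine the cell $Z$ containing $c$. Under
$w\mapsto w^2+c$, the preimage of $Z$ is one disc. The preimage of any other
cell consists of two discs, which can be labeled continuously in $c\in Z$.
The set $U$ is defined by confining $c$ to $Z$ and each block to one of
these discs. Let $B_0$ be the block over $Z$, possibly empty.

Forgetting the $u_j$ outside $B_0$ is a trivial bundle $U\to U_0$. Its fiber
is a product of configuration spaces of discs and once punctured discs, and
it maps to $\prod_{B\ne B_0}N_B$ by a homotopy equivalence. It remains to
treat $U_0\to N_{B_0}$. On $U_0$, each $a_l$ with $z_l\notin Z$ is a
continuous function of $c$. Choose an isotopy of embeddings from the
inclusion of $Z$ to a homeomorphism $Z\to\BBC$, fixing $z_k$ if $z_k\in Z$,
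and lift it. If $Z$ contains no $z_k$, this deforms the inclusion
$U_0\subseteq\BBC\times N_{B_0}$ to a homeomorphism. If $z_k\in Z$, it
deforms $U_0\to N_{B_0}$ to a homeomorphism onto the subspace $b^1+b^2=0$,
which is a deformation retract by translation in the $w$-plane.

The last assertion follows because $\psi_\sigma$ is defined on all of $E$.
\end{proof}

\subsection{The nerve}
Let $\widetilde E$ be the universal cover of $E$. It is covered by the
components of the preimages of the $U_\tau$. Let $K$ be the nerve of this
cover. Each vertex has a type and a rank in $\{0,\ldots,m+1\}$, and adjacent
vertices have different ranks. Every cell meets $\{0<\rho<1\}$, so the
connected set $U_\sigma$ contains a point for which the numbers
\eqref{eq:values} are distinct and lie in $(0,1)$. Hence every maximal
simplex has one vertex of each rank. Define $<$ as in Theorem
\ref{thm:haettel}.

Fix a vertex $v$ of type $\tau$. For a region $R$ of $\tau$, let $N_R$ be
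the space \eqref{eq:N} for the marked points in $R$. By Lemma
\ref{lem:pieces}, the stabilizer of $v$ in $\pi_1(E)$ is
\begin{equation}
\label{eq:stab}
\pi_1(U_\tau)=\prod_R\pi_1(N_R).
\end{equation}
Let $\BBD_R$ be the disc $\BBD$ in which we keep only the marked points in
$R$ and the corners of the sides of $R$. These sides retain their color.
We attach a poset $\CP_R$ to $\BBD_R$. If $R$ is white, it has
$p\in\{1,2\}$ sides and $p$ anchors, and we let $\CP_R=\CQ$. If $R$ is
black, we let $\CP_R=\CL_\sim$, where $\sim$ identifies opposite sides if
$\tau$ has pattern $0$ and is equality otherwise. Put
\[
\CP^+=\prod_{R\text{ white}}\CP_R,\qquad
\CP^-=\prod_{R\text{ black}}\CP_R.
\]

Suppose that $v'\ge v$ and $R$ is white, or that $v'\le v$ and $R$ is
black. Let $\tilde e\in v'$ lie over $e$, and let $(e,t')$ have the type of
$v'$. By the description of the patterns, the arcs of $X(e,t')$ which end
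at corners of $\BBD_R$ form a cut system $X_R(e,t')$ of $\BBD_R$ of the kind
allowed in $\CP_R$. Fix a lift $\widetilde E\to\widetilde N_R$ of
$E\to N_R$, and apply $\kappa$ to the image of $\tilde e$ and to
$X_R(e,t')$. The result is locally constant on the connected set $v'$, so
it defines an element $\kappa_R(v')\in\CP_R$. We obtain maps
\[
\kappa^+\colon\{v'\ge v\}\to\CP^+,\qquad
\kappa^-\colon\{v'\le v\}\to\CP^-,
\]
which are equivariant for the group \eqref{eq:stab}. The types of the
$\kappa_R(v')$, together with $\tau$, determine the type of $v'$. In
$\kappa_R(v)$, one region contains all marked points and all sides of the
color of $R$. So $\kappa^+(v)$ is the least element of $\CP^+$, and
$\kappa^-(v)$ is the greatest element of $\CP^-$.

\begin{lemma}
\label{lem:link}
\begin{itemize}
\item[(i)] Let $\tilde e\in v_0\cap\cdots\cap v_q$ and
$\tilde e'\in v_0'\cap\cdots\cap v_q'$, where both sequences have increasing
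ranks and $v_i=v_i'=v$ for some $i$. Suppose that $v_j$ and $v_j'$ have the
same image under $\kappa^-$ for $j<i$ and under $\kappa^+$ for $j>i$. Then
both sequences have the same set of types $\sigma$, and $\tilde e,\tilde e'$
lie in one component of the preimage of $U_\sigma$. In particular,
$v_j=v_j'$ for all $j$.
\item[(ii)] Given a finite chain in $\CP^-$ and one in $\CP^+$, their members
are the images of vertices which have a common point with $v$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). The types agree by the remarks above. Since $U_\sigma$ is connected, we
may move $\tilde e'$ in its component and assume that $\tilde e'=g\tilde e$
for a deck transformation $g$. Then $g$ lies in the subgroup $G$ of
\eqref{eq:stab} which fixes all the $\kappa^\pm(v_j)$. Clearly
$\pi_1(U_\sigma)\subseteq G$, and we have to prove equality.

Choose levels $t_j$ such that $(e,t_j)$ has the type of $v_j$. Let
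$Y\subseteq\prod_RN_R$ be the set of configurations in which each marked
point of $R$ stays in its disc of the subdivision of $\BBD_R$ by the
$X_R(e,t_j)$. By Lemma \ref{lem:orbit}(ii), $G$ is the image of $\pi_1(Y)$.
The forgetful map $\prod_RN_R\to\prod_BN_B$, where $B$ runs over the blocks
of $\sigma$, restricts to a homotopy equivalence on $Y$. So it is injective
on $G$. By Lemma \ref{lem:pieces}, it already maps $\pi_1(U_\sigma)$ onto
$\prod_B\pi_1(N_B)$. Hence $G=\pi_1(U_\sigma)$.

(ii). We may assume that the first chain ends with $\kappa^-(v)$ and that
the second begins with $\kappa^+(v)$. Assign the level $1/2$ to these two
members, and increasing levels in $(0,1)$ to the others, along the first
chain and then along the second. Each member prescribes one of the patterns
$0,\ldots,r$. Since white regions shrink along the chains, the resulting
sequence is $k,\ldots,k,0,\ldots,0$ for a single $k\ge1$, where either part
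may be empty. This sequence is realized by all $c$ in a suitable cell.

The subdivision of $\BBD_R$ by nested cut systems depends only on their
patterns. So for each marked point of $R$ there is a disc of the subdivision,
contained in $R$, which lies in all the regions prescribed for that point.
Choose the signs of the $a_l$ and place the $u_j$ accordingly. This gives a
point of $U_\tau$, which we lift to $\tilde e\in v$. The vertices containing
$\tilde e$ at the chosen levels map to chains of the prescribed types. By
Lemma \ref{lem:orbit}(i) and \eqref{eq:stab}, a translate of $\tilde e$
yields the prescribed chains.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
By Lemma \ref{lem:link}(i) with $v_j'=v_j$, each non-empty intersection of
members of the cover is a single component of the preimage of some
$U_\sigma$. It is contractible by Lemma \ref{lem:pieces}. By the nerve
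theorem, $K$ is homotopy equivalent to $\widetilde E$. In particular, $K$ is
simply connected.

Lemma \ref{lem:link} also shows that $\kappa^+$ and $\kappa^-$ are bijective
with order preserving inverses, and that any three vertices $v^-<v<v^+$ have
a common point. As $v$ is arbitrary, $<$ is transitive and every chain of
three vertices has a common point. By the monotonicity of $\kappa$, the maps
$\kappa^\pm$ are then order preserving, so they are isomorphisms of posets.
By Lemmas \ref{lem:up} and \ref{lem:down}, $\CP^+$ satisfies \Fup{} and
$\CP^-$ satisfies \Fdown. Theorem \ref{thm:haettel} shows that $K$ is
contractible. Hence $E$ is aspherical, and so is $M$.
\end{proof}

\section{Proof of Theorem \ref{thm:E}}

The second obstruction lives in type $E_6$. It applies, for example, to the
ideal generated by $\theta_{\{1,3,4,5,6\}}$, which satisfies Condition
\ref{cond}.

\begin{lemma}
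\label{lem:E6}
Let $\Phi$ be of type $E_6$. If $6$ is critical for $\CI$ and
$\alpha_1+\alpha_3+\alpha_4+\alpha_5+\alpha_6\in\CI$, then $\CA_\CI$ is not
$K(\pi,1)$.
\end{lemma}

\begin{proof}
Let $\delta=\alpha_2+\alpha_3+\alpha_4+\alpha_5$. Every positive root strictly
below $\delta$ lies below one of the roots \eqref{eq:four}. So if
$\delta\in\CI$, then $\delta$ is a generator and Theorem \ref{thm:main}(i)
applies. Suppose that $\delta\in\CI^c$. Restrict $\CA_\CI$ to $\ker\alpha_4$
and then to $\ker\delta$. Let $a,b,c,x,y$ be the restrictions of
$\alpha_2,\alpha_3,\alpha_5,\alpha_1,\alpha_6$, so that $a+b+c=0$. No root in
$\CI^c$ involves both $\alpha_1$ and $\alpha_6$. Going through the roots of
$\Phi_{[1,5]}$ and $\Phi_{[2,6]}$, we find that the restriction is defined by
\[
abc\cdot x(x+b)(x-a)(x-c)\cdot y(y+c)(y-a)(y-b).
\]
Each factor does occur, since it comes from a root below or equal to one of
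\eqref{eq:four}. Setting $a=1$ and $b=t$, we see that the complement is the
product of $\BBC^*$ and
\[
Y=\{(t,x,y)\mid t\ne0,-1,\quad x\ne0,-t,1,-1-t,\quad y\ne0,1+t,1,t\}.
\]

Over $t\notin\{0,-1,-2,1\}$, this is the fiber product of two bundles of
punctured planes. So the fundamental group of a general fiber is a product
$F_x\times F_y$, and transport along paths preserves the factors. The planes
$x=1$ and $x=-1-t$ meet in a line over $t=-2$ which lies in no other plane of
the arrangement. So they have meridians in $F_x$ which commute in $\pi_1(Y)$.
Likewise, using $t=1$, the planes $y=1$ and $y=t$ have meridians in $F_y$ which
commute in $\pi_1(Y)$. These four meridians commute pairwise. Counting the
factor $\BBC^*$ and the two restrictions, Lemma \ref{lem:ab} gives
$\ab(\CA_\CI)\ge7$. Hence $\CA_\CI$ is not $K(\pi,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
If one of the first two roots in \eqref{eq:four} lies in $\CI$, then Lemma
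\ref{lem:path} applies to $\alpha_1$. It leads to type $D_{n-1}$, so $\CA_\CI$
is $K(\pi,1)$ by Theorem \ref{thm:main}(ii). If both lie in $\CI^c$ and $n$ is
not critical, then Lemma \ref{lem:path} applies to $\alpha_n$. Repeating this,
we reach the largest critical $k$, or else $\Phi_{[1,5]}$, which is of type
$D_5$. This proves the first two assertions. The case $\CI_0=\varnothing$ is
Deligne's theorem \cite{Del}.

Now let $n=k$ be critical, and let $\theta_J$ be a generator of $\CI$. Then
$J$ is not contained in the support of a root in \eqref{eq:four}. So $J$ is
$\{1\}\cup[3,j]$ with $j\ge6$, or it is $[1,j]$ or $[2,j]$ with $j\ge5$. If the
set of generators is not in the list of the theorem, then some generator
appears in Table \ref{table:E6}. Take the first column in which this happens.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccc}
\hline
$J$ & $\{1\}\cup[3,j]$, $j\ge6$ & $[2,j]$, $j\ge7$ & $[1,7]$, $k=8$\\
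\hline\hline
$\beta_1$ & $\alpha_1$ & $\alpha_6+\cdots+\alpha_j$ &
$\alpha_1+\alpha_3+\alpha_4+\alpha_5$\\
$\beta_2$ & $\alpha_2$ & $\alpha_1$ & $\alpha_8$\\
$\beta_3$ & $\alpha_3$ & $\alpha_4+\alpha_5$ & $\alpha_6$\\
$\beta_4$ & $\alpha_4$ & $\alpha_3$ & $\alpha_7$\\
$\beta_5$ & $\alpha_5$ & $\alpha_2+\alpha_4$ & $\theta_{[2,6]}$\\
$\beta_6$ & $\alpha_6+\cdots+\alpha_k$ & $\alpha_5+\cdots+\alpha_{j-1}$ &
$\alpha_1+\alpha_2+\alpha_3+\alpha_4$\\
\hline
\end{tabular}
\smallskip
\caption{Subsystems of type $E_6$.}
\label{table:E6}
\end{table}

In each column, $\beta_1,\ldots,\beta_6$ have the Cartan matrix of type $E_6$.
By \S\ref{ss:sub}, it suffices to verify the hypotheses of Lemma \ref{lem:E6}
for this base. Put $\gamma=\beta_1+\beta_3+\beta_4+\beta_5+\beta_6$.

In the first column, $\gamma\succeq\theta_J$, and the four roots required to be
in $\CI^c$ are those in \eqref{eq:four}. In the other two, $\gamma=\theta_J$ is
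a generator, so $\gamma-\beta_1$ and $\gamma-\beta_6$ lie in $\CI^c$. It remains
to consider
\[
\beta_1+\beta_3+\beta_4+\beta_2\quad\text{and}\quad
\beta_2+\beta_4+\beta_5+\beta_6.
\]
In the second column, all coefficients of these roots are at most $1$. Every
generator has a coefficient at least $2$, because the first column does not
apply. So both roots lie in $\CI^c$. In the third column, $\theta_{[1,7]}$ is
the only generator, because the first two columns do not apply. Its coefficient
at $\alpha_1$ is $2$, while that of the two roots is $1$. So again both lie in
$\CI^c$.
\end{proof}

\end{document}
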